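\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Path-Minimality for Line Graphs]{Path-Minimality for Signless Laplacian Spectra and Line Graphs: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Tang proved that the path minimizes the second-order stop-loss sums of the signless Laplacian, at every threshold $t\ge2$, among connected graphs $G$ with $m$ edges. From this they obtained the sharp line-graph inequality
$$
        \mathcal E_p^+(\mathcal L(G))\ge \mathcal E_p^+(P_m)
        \qquad(p\ge2).
$$
We give a short, self-contained proof of both results. An average over three edges at a common vertex finds an edge whose deletion lowers the stop-loss sum at least as much as the corresponding deletion from a path. The argument treats trees and graphs with cycles together, and it needs neither a computer nor the path-minimality theorem for total $p$-energy. We also extend the comparison to every threshold $t\ge0$.
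\end{abstract}

\maketitle

\section{Introduction}

All graphs considered here are finite and simple. The path and the cycle on $n$ vertices are denoted by $P_n$ and $C_n$. For a graph $G$ with adjacency matrix $A(G)$ and diagonal degree matrix $D(G)$, let
\[
        L(G):=D(G)-A(G),\qquad Q(G):=D(G)+A(G)
\]
be its Laplacian and signless Laplacian, and let $\mathcal L(G)$ be its line graph. The eigenvalues of a real symmetric matrix $M$ are listed as $\lambda_1(M)\ge\lambda_2(M)\ge\cdots$, and $y_+$ means $\max\{y,0\}$. We study the \emph{positive $p$-energy} and the \emph{second-order stop-loss sum},
\[
        \mathcal E_p^+(G):=\sum_i\bigl(\lambda_i(A(G))\bigr)_+^p,
        \qquad
        \Psi_t(G):=\sum_i\bigl(\lambda_i(Q(G))-t\bigr)_+^2 .
\]

Tang, Liu and Wang~\cite[Conjecture~4.6]{TLW} conjectured that $P_n$ minimizes $\mathcal E_p^+$ among connected graphs of order $n$ whenever $p\ge2$. The case $p=2$ was settled by Liu, Tang and Zhang~\cite{LTZ}. Liu and Tang~\cite{LT} deduced several other cases from their theorem on total $p$-energy~\cite{LTcore}. The principal independent result of~\cite{LT} is that every connected graph $G$ with $m\ge1$ edges satisfies
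\begin{equation}\label{eq:main}
        \Psi_t(G)\ge\Psi_t(P_{m+1})\qquad(t\ge2),
\end{equation}
and consequently
\begin{equation}\label{eq:line}
        \mathcal E_p^+(\mathcal L(G))\ge\mathcal E_p^+(P_m)\qquad(p\ge2);
\end{equation}
see~\cite[Theorems~3.17 and~3.18]{LT}. These two inequalities are the subject of this paper. We do not reprove the theorem on total $p$-energy.

The original proof of~\eqref{eq:main} has two substantial parts. For trees it invokes a comparison from~\cite{LTcore}, which rests on the Heilmann--Lieb theorem, Bronshtein's theorem on hyperbolic polynomials, and cones of Stieltjes transforms. For other graphs it reduces to a subcubic configuration and compares a local fifth moment with path moments of order up to $30$. That step ends in six polynomial inequalities certified by computer.

Our proof needs neither part. Rather than estimating the effect of deleting a prescribed edge, we take any three edges at a common vertex and show, with a single test vector, that one of them can be deleted in an induction. What remains concerns only paths and cycles, whose eigenvalues are explicit. The only general tools are Weyl's monotonicity theorem and eigenvalue interlacing.

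Several ideas are borrowed. The deletion induction, the interlacing interval sets and their estimation by moments, and the pairing of squared eigenvalues for cycles come from~\cite{LTcore,LT}. So do the integrations that lead to Theorem~\ref{thm:line} and Corollary~\ref{cor:lap}. Bounding a square energy by a Frobenius norm, and thereby finding one good deletion among three, is the method of Zhang's $P_3$-removal lemma~\cite[Lemma~3.1 and Theorem~1.10]{Zhang}. The new ingredients are the edge-removal estimate in Lemma~\ref{lem:claw} and the matching path bounds in Lemmas~\ref{lem:splice} and~\ref{lem:end}.

Section~\ref{sec:prelim} fixes notation and proves the estimates for paths and cycles. Section~\ref{sec:main} proves~\eqref{eq:main} and~\eqref{eq:line}. Its last subsection, which is not needed for these inequalities, treats thresholds below $2$ and Laplacian-type spectral sums.

\section{Preliminaries and path comparisons}\label{sec:prelim}

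We write $M\preceq M'$ when $M'-M$ is positive semidefinite. We use three standard facts about real symmetric matrices~\cite[Section~4.3]{HJ}. If $M\preceq M'$, then $\lambda_i(M)\le\lambda_i(M')$ for all $i$. If moreover $M'-M$ has rank one, then $\lambda_{i+1}(M')\le\lambda_i(M)\le\lambda_i(M')$. The same interlacing holds if $M$ is obtained from $M'$ by deleting one row and the corresponding column.

For $t\ge0$, the sum $\Psi_t$ is additive over components and is unaffected by isolated vertices. The unsigned incidence matrix $N$ of $G$ satisfies $NN^\top=Q(G)$ and $N^\top N=2I+A(\mathcal L(G))$. Hence subtracting $2$ from the eigenvalues of $Q(G)$ that exceed $2$ gives exactly the positive adjacency eigenvalues of $\mathcal L(G)$.

Throughout this section, $t=2+x$ with $0\le x\le2$, and
\[
        g(\mu):=(\sqrt\mu-x)_+^2,
        \qquad
        g'(\mu)=\Bigl(1-\frac{x}{\sqrt\mu}\Bigr)_+ .
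\]
Thus $\Psi_t(G)$ is the sum of $g(\lambda^2)$ over the positive adjacency eigenvalues $\lambda$ of $\mathcal L(G)$. Note that $g(0)=0$ and $g(4)=(2-x)^2$, and that $g'(\mu)$ is nonnegative, nondecreasing in $\mu$, and convex in $x$. The adjacency eigenvalues of $\mathcal L(P_n)=P_{n-1}$ are $2\cos(j\pi/n)$ for $1\le j<n$, so
\begin{equation}\label{eq:path}
        \Psi_t(P_n)=\sum_{1\le j\le n/2}g\Bigl(4\cos^2\frac{j\pi}{n}\Bigr).
\end{equation}
Counting closed walks and using the symmetry of the spectrum gives
\begin{equation}\label{eq:moments}
        \mathcal E_2^+(P_n)=n-1,\qquad \mathcal E_4^+(P_n)\ge3n-5
        \qquad(n\ge1),
\end{equation}
with equality in the second formula for $n\ge2$.

We begin with the cost of joining two paths by an edge.

\begin{lemma}\label{lem:splice}
For all $k,\ell\ge2$,
\[
        \Psi_t(P_{k+\ell})-\Psi_t(P_k)-\Psi_t(P_\ell)
        \le\Bigl(\frac32-\frac{2x}3\Bigr)^2 .
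\]
\end{lemma}

\begin{proof}
Denote the left-hand side by $\sigma(x)$. Let $\beta_i$ and $\alpha_i$ be the adjacency eigenvalues, in nonincreasing order, of $P_{k+\ell-1}$ and of its vertex-deleted subgraph $P_{k-1}\sqcup P_{\ell-1}$. By interlacing, the intervals $[(\alpha_i)_+^2,(\beta_i)_+^2]\subset[0,4]$ have disjoint interiors. Let $\Omega$ be their union. The one unpaired eigenvalue $\beta_{k+\ell-1}$ is negative, so
\[
        \sigma(x)=\int_\Omega g'(\mu)\,d\mu .
\]
In the same way, \eqref{eq:moments} gives $|\Omega|=2$ and $\int_\Omega2\mu\,d\mu\le8$. In particular, $\sigma$ is convex, $\sigma(0)=2$, and $\sigma(x)\le g(4)=(2-x)^2$.

For $x>0$, the maximum of $(y-x)/y^3$ over $y>0$ is $4/(27x^2)$. Hence $g'(\mu)\le4\mu/(27x^2)$ and $\sigma(x)\le16/(27x^2)$. We therefore have
\[
        \sigma(0)=2,\qquad
        \sigma(9/8)\le\frac{1024}{2187}<\frac12,\qquad
        \sigma(3/2)\le\frac14 .
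\]
By convexity,
\begin{align*}
        \sigma(x)&\le2-\frac{4x}3
        =\Bigl(\frac32-\frac{2x}3\Bigr)^2-\Bigl(\frac12-\frac{2x}3\Bigr)^2
        &&(0\le x\le9/8),\\
        \sigma(x)&\le\frac54-\frac{2x}3
        =\Bigl(\frac32-\frac{2x}3\Bigr)^2-\Bigl(1-\frac{2x}3\Bigr)^2
        &&(9/8\le x\le3/2).
\end{align*}
For $3/2\le x\le2$, use $\sigma(x)\le(2-x)^2$ and $0\le2-x\le\frac32-\frac{2x}3$.
\end{proof}

The next two lemmas concern the cost of extending a path by one edge. Fix $m\ge1$, put $\gamma=\pi/m$, and for $1\le j\le m/2$ define
\[
        I_j:=\Bigl[4\cos^2j\gamma,\ 4\cos^2\frac{j\pi}{m+1}\Bigr],
        \qquad
        J_j:=\bigl[4\cos^2j\gamma,\ 4\cos^2(j-1)\gamma\bigr].
\]
The intervals $J_1,J_2,\ldots$ are consecutive subintervals of $[0,4]$, running from right to left, and $I_j$ is a subinterval of $J_j$ with the same left endpoint. By~\eqref{eq:path},
\begin{equation}\label{eq:delta}
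        \delta(x):=\Psi_t(P_{m+1})-\Psi_t(P_m)
        =\sum_{1\le j\le m/2}\int_{I_j}g'(\mu)\,d\mu .
\end{equation}
Put $\psi_j=j\pi/m+j\pi/(m+1)$, so that $(2j-1)\gamma\le\psi_j\le2j\gamma\le\pi$. For $m\ge3$ we have $\sin\gamma\ge\gamma-\gamma^3/6\ge\pi/(m+1)$. The identity $\cos^2a-\cos^2b=\sin(b-a)\sin(b+a)$ then yields
\begin{equation}\label{eq:lengths}
\begin{aligned}
        |J_j|&=4\sin\gamma\,\sin\bigl((2j-1)\gamma\bigr),\\
        |I_j|&=4\sin\frac{j\pi}{m(m+1)}\,\sin\psi_j
        \le\frac{4j}m\sin\gamma\,\sin\psi_j .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:end}
For every $m\ge1$,
\[
        \Psi_t(P_{m+1})-\Psi_t(P_m)\le\frac49(2-x)^2 .
\]
\end{lemma}

\begin{proof}
Suppose first that $x\ge1$. Then $g'$ vanishes on $(0,1]$, so only indices with $3j\le m$ contribute to~\eqref{eq:delta}. For such an index, $m\ge3$. If $j=1$, concavity of the sine gives
\[
        \frac{|I_1|}{|J_1|}
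        =1-\frac{\sin^2(\pi/(m+1))}{\sin^2(\pi/m)}
        \le1-\frac{m^2}{(m+1)^2}\le\frac7{16}<\frac49 .
\]
If $j\ge2$, then~\eqref{eq:lengths} and the decrease of $(\sin\theta)/\theta$ on $(0,\pi]$ give
\[
        \frac{|I_j|}{|J_j|}\le\frac jm\cdot\frac{2j}{2j-1}
        \le\frac13\cdot\frac43=\frac49 .
\]
Since $g'$ is nondecreasing and $I_j$ lies at the left end of $J_j$, it follows that $\int_{I_j}g'\le\frac49\int_{J_j}g'$. Summing, we get $\delta(x)\le\frac49g(4)$, as required.

Now let $0\le x\le1$. The function $\delta$ is convex by~\eqref{eq:delta}. Also $\delta(0)\le1$ by~\eqref{eq:moments}, and we have just shown that $\delta(1)\le4/9$. Hence
\[
        \delta(x)\le1-\frac{5x}9
        =\frac49(2-x)^2-\frac{(1-x)(7-4x)}9
        \le\frac49(2-x)^2 .
        \qedhere
\]
\end{proof}

The same intervals give a direct proof of the cycle comparison in~\cite[Lemma~3.16]{LT}.

\begin{lemma}\label{lem:cycle}
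For every $m\ge3$, we have $\Psi_t(C_m)\ge\Psi_t(P_{m+1})$.
\end{lemma}

\begin{proof}
The graph $\mathcal L(C_m)=C_m$ has adjacency eigenvalues $2\cos2i\gamma$ for $0\le i<m$. If $m\le5$, then the squared positive eigenvalues of $P_m$ have sum $m-1\le4$. As $g$ is convex and nondecreasing with $g(0)=0$, we get $\Psi_t(P_{m+1})\le g(4)\le\Psi_t(C_m)$.

Let $m\ge6$. By~\eqref{eq:path},
\[
        \Psi_t(C_m)-\Psi_t(P_m)
        =\sum_{0\le j\le m/2}(-1)^jg(4\cos^2j\gamma)
        \ge\sum_{\substack{1\le j\le m/2\\ j\text{ odd}}}\int_{J_j}g'(\mu)\,d\mu .
\]
We compare this with~\eqref{eq:delta}. Since $I_j\subset J_j$, the interval $I_{j+1}$ lies to the left of $J_j$, and $g'$ is nondecreasing, it suffices to prove $|I_j|+|I_{j+1}|\le|J_j|$ for odd $j$ with $j+1\le m/2$. By~\eqref{eq:lengths}, this follows from
\[
        \frac{j\sin\psi_j+(j+1)\sin\psi_{j+1}}m\le\sin\theta,
        \qquad\text{where }\theta=(2j-1)\gamma .
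\]
If $\theta\ge\pi/2$, the inequality holds because $\psi_j,\psi_{j+1}\in[\theta,\pi]$ and $2j+1<m$. If $\theta<\pi/2$, it is enough that $\sin\theta\ge(2j+1)/m$. For $j=1$, this follows from $\sin\theta\ge3\theta/\pi$ on $[0,\pi/6]$. For $j\ge3$, it follows from $\sin\theta\ge2\theta/\pi=(4j-2)/m$.
\end{proof}

\section{Edge-count comparison, line graphs, and Laplacian-type spectra}\label{sec:main}

\subsection{The edge-count comparison}

Let $e_v$ be the standard basis vector of a vertex $v$, and let $d(v)$ be its degree in $G$. For an edge $uv$, put $b_{uv}=e_u+e_v$, so that $Q(G)=\sum_{uv\in E(G)}b_{uv}b_{uv}^\top$. Deleting an edge leaves the vertex set unchanged. Let
\[
        X:=(Q(G)-tI)_+
\]
be the matrix obtained from $Q(G)-tI$ by replacing its negative eigenvalues by zero. Then $X\succeq0$, $X\succeq Q(G)-tI$, and $\tr X^2=\Psi_t(G)$.

One quadratic form in $X$ controls the effect of deleting an edge.

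\begin{lemma}\label{lem:delete}
For every edge $uv$ of $G$ and every $s\in[0,1]$,
\[
        \Psi_t(G)-\Psi_t(G-uv)\ge2s\,b_{uv}^\top Xb_{uv}-4s^2 .
\]
\end{lemma}

\begin{proof}
Write $b=b_{uv}$. We have
\[
        Q(G-uv)-tI=Q(G)-tI-bb^\top\preceq X-s\,bb^\top .
\]
By eigenvalue monotonicity and $b^\top b=2$,
\[
        \Psi_t(G-uv)\le\tr(X-s\,bb^\top)^2=\Psi_t(G)-2s\,b^\top Xb+4s^2 .
        \qedhere
\]
\end{proof}

Averaging over three edges now produces exactly the bounds in Lemmas~\ref{lem:splice} and~\ref{lem:end}.

\begin{lemma}\label{lem:claw}
Let $t=2+x$ with $0\le x\le2$, and let $v$ be a vertex of $G$ with $d(v)\ge3$. Then $v$ has a neighbor $u$ such that $\Psi_t(G)-\Psi_t(G-uv)\ge r(u)^2$, where
\[
        r(u):=
        \begin{cases}
        \frac23(2-x),& d(u)=1,\\[1mm]
        \frac23(2-x)+\frac16=\frac32-\frac{2x}3,& d(u)\ge2.
        \end{cases}
\]
\end{lemma}

\begin{proof}
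Choose three neighbors $u_1,u_2,u_3$ of $v$, and suppose that $q$ of them have degree at least $2$. Put
\[
        b_i=b_{u_iv},\qquad
        w=b_1+b_2+b_3=3e_v+e_{u_1}+e_{u_2}+e_{u_3}.
\]
Then $w^\top w=12$. In the sum $w^\top Q(G)w=\sum_{yz\in E(G)}(w_y+w_z)^2$, each edge $u_iv$ contributes $16$, and any other edge $yz$ contributes at least $w_y^2+w_z^2$. Thus $w^\top Q(G)w\ge48+q$. Using first $X\succeq0$ and then $X\succeq Q(G)-tI$, we obtain
\[
        \sum_{i=1}^3b_i^\top Xb_i
        \ge\frac{w^\top Xw}3
        \ge\frac{48+q-12t}3
        =4(2-x)+\frac q3
        =\sum_{i=1}^32r(u_i).
\]
Hence $b_i^\top Xb_i\ge2r(u_i)$ for some $i$. Apply Lemma~\ref{lem:delete} to $u_iv$ with $s=r(u_i)/2\in[0,3/4]$.
\end{proof}

The induction is now immediate.

\begin{theorem}\label{thm:main}
If $G$ is connected and has $m\ge1$ edges, then $\Psi_t(G)\ge\Psi_t(P_{m+1})$ for all $t\ge2$.
\end{theorem}

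\begin{proof}
For $t\ge4$ the right-hand side is zero. Fix $t=2+x$ with $0\le x\le2$, and use induction on $m$. If the maximum degree is at most $2$, then $G$ is a path, for which there is nothing to prove, or a cycle, to which Lemma~\ref{lem:cycle} applies. Otherwise, take an edge $uv$ given by Lemma~\ref{lem:claw}.

If only one component of $G-uv$ contains edges, then the induction hypothesis and Lemma~\ref{lem:end} give
\[
        \Psi_t(G)\ge\Psi_t(P_m)+\frac49(2-x)^2\ge\Psi_t(P_{m+1}).
\]
In the remaining case, $G-uv$ has two components, with $k-1\ge1$ and $\ell-1\ge1$ edges, where $k+\ell=m+1$. In particular, $d(u)\ge2$. The induction hypothesis and Lemma~\ref{lem:splice} give
\[
        \Psi_t(G)\ge\Psi_t(P_k)+\Psi_t(P_\ell)+\Bigl(\frac32-\frac{2x}3\Bigr)^2
        \ge\Psi_t(P_{m+1}).
        \qedhere
\]
\end{proof}

\subsection{Positive \texorpdfstring{$p$}{p}-energies of line graphs}

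As in~\cite{LT}, we pass from squares to higher powers by integrating in $t$.

\begin{theorem}\label{thm:line}
If $G$ is connected and has $m\ge1$ edges, then $\mathcal E_p^+(\mathcal L(G))\ge\mathcal E_p^+(P_m)$ for all real $p\ge2$.
\end{theorem}

\begin{proof}
For every graph $H$, we have $\mathcal E_p^+(\mathcal L(H))=\sum_i(\lambda_i(Q(H))-2)_+^p$. This equals $\Psi_2(H)$ when $p=2$. When $p>2$, the beta integral, applied to each eigenvalue, shows that
\[
        \mathcal E_p^+(\mathcal L(H))
        =\frac{p(p-1)(p-2)}2\int_0^\infty\Psi_{2+x}(H)\,x^{p-3}\,dx .
\]
Compare $H=G$ with $H=P_{m+1}$ by Theorem~\ref{thm:main}, and recall that $\mathcal L(P_{m+1})=P_m$.
\end{proof}

\subsection{Lower thresholds and Laplacian-type spectra}

Below the threshold $2$, no averaging is necessary. For trees, the next result is~\cite[Remark~3.9]{LT}, where it is derived from~\cite{LTcore}.

\begin{theorem}\label{thm:low}
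The conclusion of Theorem~\ref{thm:main} also holds for $0\le t\le2$.
\end{theorem}

\begin{proof}
Write $t=2-z$. For $r\ge0$, let $\varphi(r)=\max_{0\le s\le1}(4sr-4s^2)$. Then $\varphi(r)=r^2$ for $r\le2$, and $\varphi'(r)=2\min\{r,2\}$ for all $r\ge0$.

We use induction on $m$, and may assume that $G$ is not a path. Choose an edge $uv$ at a vertex of degree at least $3$, or any edge if $G$ is a cycle. If only one component of $G-uv$ contains edges, put $(k,\ell,\rho)=(m,1,1)$. Otherwise, let its two components have $k-1$ and $\ell-1$ edges, and put $\rho=3/2$. In both cases $k+\ell=m+1$ and $d(u)+d(v)\ge2\rho+2$. Therefore
\[
        b_{uv}^\top Xb_{uv}\ge b_{uv}^\top(Q(G)-tI)b_{uv}
        =d(u)+d(v)+2-2t\ge2(\rho+z).
\]
By Lemma~\ref{lem:delete} and the induction hypothesis,
\[
        \Psi_t(G)\ge\Psi_t(P_k)+\Psi_t(P_\ell)+\varphi(\rho+z).
\]

It remains to show that $c(z):=\Psi_t(P_{k+\ell})-\Psi_t(P_k)-\Psi_t(P_\ell)$ is at most $\varphi(\rho+z)$. The matrix $Q(P_{k+\ell})-Q(P_k\sqcup P_\ell)$ is positive semidefinite, of rank one and trace $2$. Interlacing thus gives a finite union of intervals $\Omega$, with $|\Omega|=2$, such that
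\[
        c(z)=2\int_\Omega(y-2+z)_+\,dy .
\]
By~\eqref{eq:moments}, $c(0)\le\rho^2=\varphi(\rho)$. Since $c(0)\ge|\Omega\cap[2,\infty)|^2$, we have $|\Omega\cap[2,\infty)|\le\rho$. Consequently,
\[
        c'(z)=2\,|\Omega\cap[2-z,\infty)|\le2\min\{\rho+z,2\}=\varphi'(\rho+z).
\]
Integrating from $0$ completes the proof.
\end{proof}

This gives a self-contained proof of the comparison for admissible third-order convex functions in~\cite[Theorem~3.7]{LT}.

\begin{corollary}\label{cor:lap}
Let $F\in C^2([0,\infty))$ satisfy $F(0)=0$, $F'(0)\ge0$ and $F''(0)\ge0$. Suppose that $F''$ is locally absolutely continuous and that $F'''\ge0$ almost everywhere. Then $P_n$ minimizes both $\sum_iF(\lambda_i(L(G)))$ and $\sum_iF(\lambda_i(Q(G)))$ among connected graphs $G$ of order $n$.
\end{corollary}

\begin{proof}
The function $F$ is nondecreasing, and a spanning tree $T$ of $G$ satisfies $L(T)\preceq L(G)$ and $Q(T)\preceq Q(G)$. Moreover, $L$ and $Q$ are similar for bipartite graphs. So it suffices to compare $Q(T)$ with $Q(P_n)$. Taylor's formula gives
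\[
        \sum_iF(\lambda_i(Q(T)))
        =2(n-1)F'(0)+\frac{F''(0)}2\Psi_0(T)
        +\frac12\int_0^\infty F'''(t)\Psi_t(T)\,dt .
\]
By Theorems~\ref{thm:main} and~\ref{thm:low}, the right-hand side is smallest when $T=P_n$.
\end{proof}

\end{document}
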